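# Two domains joined by many tubes: a short proof of spectral convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khrabustovskyi found the limit spectrum of a manifold made of two perforated domains joined by a periodic array of thin tubes. In the principal case the limit is described by an operator pencil that is nonlinear in the spectral parameter. We give an elementary proof of this theorem and of its three companions. One max–min comparison replaces the manifold by finitely many uncoupled strings. What remains is a limit in an explicit scalar equation, which also gives multiplicities and error bounds.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded smooth domain. Let $\Delta$ be its Dirichlet Laplacian, and let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $-\Delta$. Let $x_1,\dots,x_n$ be the points of $\varepsilon\mathbb Z^N\cap\Omega$ at distance at least $\varepsilon/2$ from $\partial\Omega$. Thus $n\to\infty$ as $\varepsilon\to0$.

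Remove from $\Omega$ the balls ("holes") of radius $d=d(\varepsilon)$ centred at the $x_i$. Take two copies ("sheets") of the result. Join the boundaries of corresponding holes by cylinders $[0,\ell]\times dS^{N-1}$ of length $\ell=\ell(\varepsilon)$.

Let $H_\varepsilon\ge0$ be the Dirichlet Laplace–Beltrami operator of this manifold. Its quadratic form is $E(u)=\int|\nabla u|^2$. The form domain consists of the functions that are $H^1$ on each piece, have matching traces, and vanish on both copies of $\partial\Omega$.

Put $\omega=|S^{N-1}|$ and assume that, as $\varepsilon\to0$,
$$
d/\varepsilon\to0,\qquad \ell\to q\in[0,\infty),\qquad d^{N-1}\ell\,\varepsilon^{-N}\to p\in[0,\infty).
$$

If $q>0$, put $\mathcal R=\{(\pi k/q)^2:k\ge1\}$. For $\lambda\in\mathbb C\setminus\mathcal R$ define, in $L^2(\Omega)^2$,
$$
A(\lambda)=-\Delta-\lambda+\frac{p\omega\sqrt\lambda}{q\sin(q\sqrt\lambda)}
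\begin{pmatrix}\cos(q\sqrt\lambda)&-1\\-1&\cos(q\sqrt\lambda)\end{pmatrix}.
$$
The singularity at $\lambda=0$ is removable. The spectrum $\sigma(A)$ of this pencil is the set of $\lambda$ for which $A(\lambda)$ has no bounded inverse.

If $q=0$, put $\mathcal R=\emptyset$ and assume that the following limits exist in $[0,\infty]$:
$$
r=\lim\frac{d^{N-1}}{\varepsilon^N\ell},\qquad
D=\lim\varepsilon^{-N}\begin{cases}d^{N-2},&N>2,\\|\ln d|^{-1},&N=2.\end{cases}
$$
Define $V\in[0,\infty]$ by
$$
\frac\omega V=\frac1r+\frac2{c_ND},\qquad c_N=\max\{N-2,1\}.\tag{1}
$$

We say that $\sigma(H_\varepsilon)$ *converges in the Hausdorff sense* to a set $\mathcal A$ if two conditions hold. Every limit of points $\lambda_\varepsilon\in\sigma(H_\varepsilon)$, also along subsequences, lies in $\mathcal A$. Every point of $\mathcal A$ is the limit of such points as $\varepsilon\to0$.

**Theorem 1** (Khrabustovskyi [1]). *The spectrum $\sigma(H_\varepsilon)$ converges in the Hausdorff sense to the following set.*

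**(I)** *If $q>0$ and $p>0$, to $\sigma(A)\cup\mathcal R$. Moreover, $\sigma(A)$ consists of isolated positive eigenvalues of finite multiplicity. For each $k\ge1$, those in $J_k=\big((\pi(k-1)/q)^2,(\pi k/q)^2\big)$ form an infinite nondecreasing sequence tending to the right endpoint of $J_k$.*

**(II)** *If $q>0$ and $p=0$, to $\sigma\big((-\Delta)\oplus(-\Delta)\big)\cup\mathcal R$.*

**(III)** *If $q=0$ and $V=\infty$, that is, $r=D=\infty$, to the spectrum of $-(1+p\omega/2)^{-1}\Delta$.*

**(IV)** *If $q=0$ and $V<\infty$, to the spectrum of $\begin{pmatrix}-\Delta+V&-V\\-V&-\Delta+V\end{pmatrix}$.*

These are the four main theorems of [1], of which (I) is the principal one. Formula (1) combines the cases listed there for $V$. For $0<D<\infty$, the additional parameter $Q$ of [1] equals $D/r$, and (1) reads $V=c_N\omega D/(2+c_NQ)$.

### Previous work

Dal Maso, Gulliver and Mosco [2] treated $N>2$ with $\ell/d$ constant by $\Gamma$-convergence. Anné and Post [3] proved norm resolvent convergence, with rates, for short handles on much more general manifolds. Their results concern ranges in which the handles either disappear or glue two regions together. They do not cover (I), (II), or (IV) with $V>0$.

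The only earlier proof of (I), or of the whole theorem, that I know is the one in [1]. It uses uniformly bounded extension operators and four averaging operators to extract weak limits of eigenfunctions. It computes the mass in the tubes to show that these limits are nonzero, and identifies them with test functions adapted to the regime. The reverse inclusion is proved by contradiction. The set $\mathcal R$ in (II) and the multiplicities need further arguments.

### What is new

We replace all of those steps by one comparison at fixed $\varepsilon$. Put
$$
h=\frac\ell2,\qquad R=\frac\varepsilon4,\qquad
\kappa=\frac{\omega d^{N-1}}{\varepsilon^N},\qquad
b=d^{N-1}\int_d^Rt^{1-N}dt,\qquad
\delta=\varepsilon+\Big(\frac d\varepsilon\Big)^N .
$$
Note that $0<b<\varepsilon$ when $d<R$. The reflection that exchanges the sheets splits $H_\varepsilon$ into an even part $(+)$ and an odd part $(-)$. According to the parity, write
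$$
y(s)=\cos(s\sqrt\lambda)\quad(+),\qquad\qquad y(s)=\frac{\sin(s\sqrt\lambda)}{\sqrt\lambda}\quad(-).
$$
Both functions are entire in $\lambda$. Throughout, $C$ denotes constants that depend only on $\Omega$.

**Theorem 2.** *For small $\varepsilon$ there are numbers $0<\mu_1^\varepsilon\le\dots\le\mu_n^\varepsilon$ with*
$$
|1/\mu_m^\varepsilon-1/\mu_m|\le C\varepsilon\tag{2}
$$
*such that the following holds for all $d\le\varepsilon/8$, all $\ell>0$ and each parity. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H_\varepsilon$ of that parity. Let $\Lambda_1\le\Lambda_2\le\cdots$ list the real roots $\lambda$ of the $n$ equations*
$$
(\mu_m^\varepsilon-\lambda)\big(y(h)+b\,y'(h)\big)+\kappa\,y'(h)=0,\qquad m=1,\dots,n,\tag{3}
$$
*each root being listed once for every equation it solves. These roots are positive, and*
$$
\sup_j\Big|\frac1{1+\lambda_j}-\frac1{1+\Lambda_j}\Big|\le C\delta.\tag{4}
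$$

Sections 2 and 3 prove Theorem 2, using only Poincaré inequalities, spherical harmonics and the max–min principle. No weak limits of functions are taken, and no result of homogenization theory is quoted. Section 4 deduces (I) and (II), and Section 5 deduces (III) and (IV). The convergence of individual eigenvalues, also proved in [1], follows at once. The supplementary results of [1] on eigenfunctions are not treated here.

Several of the ideas have precedents. Max–min comparison through a pair of maps is standard for thin structures; see Exner and Post [4]. Radial harmonic functions between the radii $d$ and $R$ are the correctors of Cioranescu and Murat [5]. Encoding many holes in a finite matrix is in the spirit of Ozawa [6]. The diagonalization of the pencil at the end of Section 4 is taken from [1].

## 2. Two elementary estimates

Let $B_i$ be the ball of radius $R$ centred at $x_i$, and let $Y_i=x_i+(-\varepsilon/2,\varepsilon/2)^N$. Let $U_i$ be the annulus $d<|x-x_i|<R$.

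### Sampling on spheres

Give $H_0^1(\Omega)$ the norm $\|\nabla w\|$, and give $\mathbb R^n$ the Euclidean norm $|\xi|^2=\varepsilon^N\sum\xi_i^2$. Extend $w\in H^1_0(\Omega)$ by zero. Let $Pw\in\mathbb R^n$ be the vector of its means over the spheres $\partial B_i$. Let $\bar w$ equal $(Pw)_i$ on $Y_i$ and zero elsewhere. Then
$$
\|w-\bar w\|_{L^2(\mathbb R^N)}\le C\varepsilon\|\nabla w\|,\qquad |Pw|=\|\bar w\|_{L^2(\mathbb R^N)}\le C\|\nabla w\|.\tag{5}
$$
On each $Y_i$, the first bound follows by scaling from the Poincaré and trace inequalities in the unit cube. The rest of $\Omega$ lies in a boundary strip of width $C\varepsilon$. There $\int w^2\le C\varepsilon^2\|\nabla w\|^2$, because $w$ vanishes on $\partial\Omega$. The second bound follows from the first and $\|w\|\le C\|\nabla w\|$.

The map $P$ is onto, so $K=(PP^*)^{-1}$ is a positive definite $n\times n$ matrix. **We define the $\mu_m^\varepsilon$ to be its eigenvalues.**

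The numbers $1/\mu_m^\varepsilon$ are the nonzero eigenvalues of $P^*P$, so they are the first $n$ max–min values of $|Pw|^2/\|\nabla w\|^2$. By (5), this quotient differs from $\|w\|^2/\|\nabla w\|^2$ by at most $C\varepsilon$. This proves (2).

The function $w_\xi=P^*K\xi$ satisfies $Pw_\xi=\xi$ and is orthogonal to $\ker P$. Hence
$$
\langle K\xi,\xi\rangle=\|\nabla w_\xi\|^2=\min\{\|\nabla w\|^2:Pw=\xi\}.\tag{6}
$$
By minimality, $w_\xi$ is harmonic in each $B_i$.

### A small hole hardly affects nonradial functions

**Lemma 3.** *Let $\phi\in H^1(B_i)$ be harmonic, with mean zero on $\partial B_i$.*

*(a) If $v\in H^1(U_i)$ equals $\phi$ on $\partial B_i$, then $\int_{B_i}|\nabla\phi|^2\le(1+C\delta)\int_{U_i}|\nabla v|^2$.*

*(b) If, in addition, $v$ is harmonic and vanishes on the inner sphere, then $\int_{U_i}|\nabla v|^2\le(1+C\delta)\int_{B_i}|\nabla\phi|^2$.*

*Proof.* Rescale the radii to $1$ and $\eta=d/R\le\frac12$. In (a) we may take the $v$ of least energy, which is harmonic with zero normal derivative on the inner sphere. By orthogonality it suffices to treat boundary data given by one normalized spherical harmonic of degree $k\ge1$. Then $\phi$ has energy $k$.

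Put $k'=k+N-2$ and $\tau=\eta^{k+k'}\le\eta^N$. The radial factor of $v$ is
$$
\frac{t^k+c\tau\,t^{-k'}}{1+c\tau},\qquad c=k/k'\ \text{ in (a)},\qquad c=-1\ \text{ in (b)}.
$$
By Green's formula, the energy of $v$ is the derivative of this factor at $t=1$, namely $(k-c\tau k')/(1+c\tau)$. Since $k\le k'\le(N-1)k$, this is at least $k\frac{1-\eta^N}{1+\eta^N}$ in (a), and at most $k\frac{1+(N-1)\eta^N}{1-\eta^N}$ in (b). ∎

## 3. Reduction to strings: proof of Theorem 2

Fix a parity and cut the tubes in the middle. We work on one sheet with its $n$ half-tubes. The condition on the cuts is Neumann in the even case and Dirichlet in the odd case. Let $\mathcal H$ be the corresponding form domain.

Call the union of $U_i$ and the $i$-th half-tube the *cell* $Z_i$. It is foliated by round spheres, which we label by $s\in[0,L]$, where $L=h+b$. On the half-tube, $s$ is the distance from the cut. On the annulus,
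$$
s=h+d^{N-1}\int_d^{|x-x_i|}t^{1-N}dt .
$$
Thus $s=L$ on $\partial B_i$. With this coordinate, a function $\psi(s)$ on $Z_i$ has energy exactly $\omega d^{N-1}\int_0^L\psi'^2\,ds$.

For $u\in\mathcal H$, write $u=f_i(s)+v_i$ on $Z_i$, where $f_i(s)$ is the mean of $u$ over the sphere labelled $s$. Put $Tu=f=(f_1,\dots,f_n)$. This vector belongs to the space $\mathcal S$ of functions in $H^1((0,L);\mathbb R^n)$, with the condition $f(0)=0$ in the odd case. Since $v_i$ has mean zero on every sphere,
$$
E(u)=\int_{\Omega\setminus\bigcup B_i}|\nabla u|^2+\sum_i\int_{Z_i}|\nabla v_i|^2+\kappa\int_0^L|f'|^2.\tag{7}
$$
We compare $E(u)$ and $\|u\|^2$ with the following forms on $\mathcal S$:
$$
e(f)=\langle Kf(L),f(L)\rangle+\kappa\int_0^L|f'|^2,\qquad
g(f)=|f(L)|^2+\kappa\int_0^h|f|^2 .
$$

**Step 1: energy.** Given $u\in\mathcal H$, let $w\in H^1_0(\Omega)$ equal $u$ outside the $B_i$ and be harmonic inside them. Then $Pw=f(L)$. Apply Lemma 3(a) to $\phi=w-f_i(L)$ and $v_i$. With (6) and (7), this gives
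$$
e(Tu)\le\|\nabla w\|^2+\kappa\int_0^L|f'|^2\le(1+C\delta)E(u).\tag{8}
$$

Conversely, given $f\in\mathcal S$, define $Sf\in\mathcal H$ as follows. Outside the cells it equals $w_{f(L)}$, and on $Z_i$ it equals $f_i+v_i$. Here $v_i=0$ on the half-tube, while on $U_i$ it is the function of Lemma 3(b) for $\phi=w_{f(L)}-f_i(L)$. This $v_i$ has mean zero on every sphere. The map $S$ is linear, and (6), (7) and Lemma 3(b) give
$$
TSf=f,\qquad E(Sf)\le(1+C\delta)\,e(f).\tag{9}
$$

**Step 2: mass.** We claim that
$$
\big|\,\|u\|^2-g(Tu)\big|\le C\delta\,E(u)\qquad(u\in\mathcal H).\tag{10}
$$
The Poincaré inequality on spheres of radius at most $\varepsilon$ gives $\int_{Z_i}v_i^2\le\varepsilon^2\int_{Z_i}|\nabla v_i|^2$. So the integral of $u^2$ over the half-tubes differs from $\kappa\int_0^h|f|^2$ by at most $\varepsilon^2E(u)$.

On $U_i$, regard $\psi=f_i-f_i(L)$ as a function of the radius $t$. Since $\psi(R)=0$, Cauchy–Schwarz gives
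$$
t^{N-1}\psi(t)^2\le R\int_t^R\psi'(\rho)^2\rho^{N-1}d\rho .
$$
Integrating in $t$ yields $\int_{U_i}\psi^2\le R^2\int_{U_i}|\nabla f_i|^2$.

Take $w$ as in (8). Then $u-\bar w$ equals $\psi+v_i$ on $U_i$, and equals $w-\bar w$ outside the $B_i$. Extend $u$ from the sheet by zero outside $\Omega$. The bounds just proved, together with (5) and (8), give
$$
\|u-\bar w\|^2_{L^2(\mathbb R^N\setminus\text{holes})}\le C\varepsilon^2E(u),\qquad |f(L)|^2\le CE(u).
$$
Also,
$$
\|\bar w\|^2_{L^2(\mathbb R^N\setminus\text{holes})}=\Big(1-\frac\omega N\Big(\frac d\varepsilon\Big)^N\Big)|f(L)|^2 .
$$
So the integral of $u^2$ over the sheet differs from $|f(L)|^2$ by at most $C\delta E(u)$. This proves (10).

**Step 3: the model separates.** In an orthonormal eigenbasis of $K$, the pair $(e,g)$ is the direct sum of the $n$ scalar pairs
$$
\mu_m^\varepsilon f(L)^2+\kappa\int_0^Lf'^2,\qquad f(L)^2+\kappa\int_0^hf^2 .
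$$
Each describes a string whose last piece, of length $b$, is massless and ends at a unit mass on a spring. Its eigenvalue problem is
$$
-f''=\lambda\mathbf 1_{(0,h)}f,\qquad \kappa f'(L)=(\lambda-\mu_m^\varepsilon)f(L),
$$
with $f'(0)=0$ in the even case and $f(0)=0$ in the odd case.

Up to a factor, $f$ equals $y$ on $[0,h]$ and continues affinely. Thus $f(L)=y(h)+by'(h)$ and $f'(L)=y'(h)$, and the end condition is (3). Hence the $\Lambda_j$ are the eigenvalues of the pair $(e,g)$. They are positive, and the $1/\Lambda_j$ are the max–min values of $g/e$.

**Step 4: max–min.** Every $j$-dimensional subspace of $\mathcal H$ contains some $u\ne0$ with $g(Tu)\le\Lambda_j^{-1}e(Tu)$. If $T$ is injective on the subspace, this is the max–min principle. Otherwise, take $u\in\ker T$. By (8) and (10),
$$
\lambda_j^{-1}\le(1+C\delta)\Lambda_j^{-1}+C\delta .
$$
Since $S$ is injective, every $j$-dimensional subspace of $\mathcal S$ contains some $f\ne0$ with $\|Sf\|^2\le\lambda_j^{-1}E(Sf)$. By (9) and (10),
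$$
\Lambda_j^{-1}\le(1+C\delta)(\lambda_j^{-1}+C\delta).
$$
So each of the numbers $1+\lambda_j^{-1}$ and $1+\Lambda_j^{-1}$ is at most $1+C\delta$ times the other. Both exceed $1$, so their reciprocals differ by at most $C\delta$. This is (4). ∎

## 4. Long tubes: proof of (I) and (II)

Where $y(h)+by'(h)\ne0$, equation (3) reads $F_\pm^\varepsilon(\lambda)=\mu_m^\varepsilon$, with
$$
F_\pm^\varepsilon(\lambda)=\lambda-\frac{\kappa\,y'(h)}{y(h)+b\,y'(h)},\qquad
\frac{dF_\pm^\varepsilon}{d\lambda}=1+\frac{\kappa\int_0^hy^2}{\big(y(h)+b\,y'(h)\big)^2}\ge1\quad(\lambda\in\mathbb R).\tag{11}
$$
The derivative is obtained by integrating the identity $(y'\partial_\lambda y-y\,\partial_\lambda y')'=y^2$ over $(0,h)$.

Let $q>0$. Then $h\to q/2$, $b\to0$ and $\kappa\to\kappa_0=p\omega/q$. Also $y(q/2)\neq0$ for $\lambda\notin\mathcal R$. So on each compact subset of $\mathbb R\setminus\mathcal R$ the denominators in (11) are eventually nonzero, and $F^\varepsilon_\pm$ converges uniformly to $F_\pm=\lambda-\kappa_0\,y'(q/2)/y(q/2)$. Explicitly,
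$$
F_+(\lambda)=\lambda+\kappa_0\sqrt\lambda\tan\frac{q\sqrt\lambda}2,\qquad
F_-(\lambda)=\lambda-\kappa_0\sqrt\lambda\cot\frac{q\sqrt\lambda}2 .\tag{12}
$$
By (11), these limits are strictly increasing on each component of $\mathbb R\setminus\mathcal R$.

Let $\Sigma$ consist of the solutions in $\mathbb R\setminus\mathcal R$ of the equations $F_\pm(\lambda)=\mu_m$, each counted once for every pair $(\pm,m)$ that it solves. Since $\mu_m\to\infty$, the set $\Sigma$ is locally finite in $\mathbb R\setminus\mathcal R$.

**Proposition 4.** *Count with multiplicity.*

*(a) Let $I=[\alpha,\beta]\subset\mathbb R\setminus\mathcal R$, with $\alpha<\beta$ and $\alpha,\beta\notin\Sigma$. For small $\varepsilon$, the interval $I$ contains exactly as many eigenvalues of $H_\varepsilon$ as points of $\Sigma$.*

*(b) Each fixed neighbourhood of a point of $\mathcal R$ contains at least $n-O(1)$ eigenvalues of $H_\varepsilon$.*

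*Proof.* By (4), $|\lambda_j-\Lambda_j|\to0$ uniformly over those $j$ for which either number lies in a given bounded set. Slightly enlarging or shrinking $I$ does not change $\Sigma\cap I$. It therefore suffices to prove both assertions for the roots of (3).

(a) By (11), the number of roots of a given parity in $I$ is
$$
\#\{m\le n:\ F_\pm^\varepsilon(\alpha)\le\mu_m^\varepsilon\le F_\pm^\varepsilon(\beta)\}.
$$
By (2), only boundedly many $m$ can contribute, and $\mu_m^\varepsilon\to\mu_m$ for each of them. Neither $F_\pm(\alpha)$ nor $F_\pm(\beta)$ equals any $\mu_m$. So the count is eventually $\#\{m:F_\pm(\alpha)\le\mu_m\le F_\pm(\beta)\}$. Add the two parities.

(b) At a point of $\mathcal R$, the function $\lambda\mapsto y(q/2)$ changes sign for one of the parities. Fix $\alpha$ and $\beta$ close to that point, one on each side. At $\alpha$ and $\beta$, the left side of (3) divided by $\mu_m^\varepsilon$ equals
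$$
y(q/2)+o(1)+O(1/\mu_m),
$$
uniformly in $m$, by (2). So there is $m_0$ such that, for small $\varepsilon$, every equation with $m_0<m\le n$ has a root in $(\alpha,\beta)$. ∎

Proposition 4 gives Hausdorff convergence to $\Sigma\cup\mathcal R$. Every neighbourhood of a point of this set eventually meets $\sigma(H_\varepsilon)$, and every other real point has a neighbourhood that eventually does not.

It remains to identify $\Sigma$. If $p=0$, then $F_\pm(\lambda)=\lambda$, and (II) follows.

Let $p>0$. By the half-angle formulas, $A(\lambda)$ acts on the vectors $(u,\pm u)$ as $-\Delta-F_\pm(\lambda)$. So $\sigma(A)$ consists of the solutions in $\mathbb C\setminus\mathcal R$ of the equations $F_\pm(\lambda)=\mu_m$. Each is an eigenvalue, whose multiplicity is the finite number of pairs $(\pm,m)$ that it solves.

For such a solution, multiply $-y''=\lambda y$ by $\bar y$ and integrate by parts. This gives
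$$
\mu_m|y(q/2)|^2+\kappa_0\int_0^{q/2}|y'|^2=\lambda\Big(|y(q/2)|^2+\kappa_0\int_0^{q/2}|y|^2\Big).
$$
Hence $\lambda>0$, and $\sigma(A)=\Sigma$.

On $J_k$ both $F_\pm$ are continuous and strictly increasing. So only finitely many points of $\Sigma\cap J_k$ lie below any given point of $J_k$. By (12), one of the $F_\pm$ tends to $+\infty$ at the right endpoint: $F_+$ for odd $k$, and $F_-$ for even $k$. That function takes the value $\mu_m$ for all large $m$. Therefore $\Sigma\cap J_k$ is an infinite nondecreasing sequence tending to the right endpoint. This proves (I). ∎

## 5. Short tubes: proof of (III) and (IV)

Let $q=0$. Only the limit of (11) changes. We have $h,b\to0$ and $\kappa h\to p\omega/2$. By (1),
$$
\frac{2(h+b)}\kappa=\frac{\varepsilon^N\ell}{\omega d^{N-1}}+\frac{2\varepsilon^N}\omega\int_d^Rt^{1-N}dt\ \longrightarrow\ \frac1V ,
$$
because the upper limit of the integral contributes only $O(\varepsilon^2|\ln\varepsilon|)$.

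In the even case, $y(h)\to1$ and $y'(h)=-\lambda h(1+o(1))$. In the odd case, $y(h)=h(1+o(1))$ and $y'(h)\to1$. So on each bounded interval the denominators in (11) are eventually nonzero, and, uniformly there,
$$
F_+^\varepsilon(\lambda)\to F_+(\lambda)=(1+p\omega/2)\lambda,\qquad F_-^\varepsilon(\lambda)\to F_-(\lambda)=\lambda-2V .
$$
Define $\Sigma$ by these limits. The proof of Proposition 4(a) applies unchanged. When $V=\infty$, the odd count in that proof is eventually zero, since $F_-^\varepsilon\to-\infty$. Thus $\sigma(H_\varepsilon)$ converges to $\Sigma$.

If $V=\infty$, then $\Sigma$ consists of the numbers $\mu_m/(1+p\omega/2)$. This is (III).

If $V<\infty$, then $\kappa=O(h+b)\to0$, so $p=0$. Now $\Sigma$ consists of the numbers $\mu_m$ and $\mu_m+2V$. These are the eigenvalues of the operator in (IV), on the vectors $(u,u)$ and $(u,-u)$ respectively. This completes the proof of Theorem 1. ∎

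## 6. Two by-products

**Individual eigenvalues.** Let $s_j$ be the $j$-th smallest point of $\Sigma$, counted with multiplicity. Apply Proposition 4(a) to intervals $[0,\beta]$ and, when $q>0$, apply (b) at $\pi^2/q^2$. The $j$-th eigenvalue of $H_\varepsilon$ then tends to $s_j$ if $q=0$, and to $\min\{s_j,\pi^2/q^2\}$ if $q>0$. These are the three "number-by-number" theorems of [1].

**A rate for long tubes.** Let $q>0$, and let $I$ be as in Proposition 4(a). The eigenvalues of $H_\varepsilon$ in $I$ can be paired with the points of $\Sigma\cap I$ with error $O(\gamma)$, where
$$
\gamma=\varepsilon+|\ell-q|+|d^{N-1}\ell\,\varepsilon^{-N}-p| .
$$
Indeed, $F_\pm^\varepsilon-F_\pm=O(\gamma)$ on $I$, and $\mu_m^\varepsilon-\mu_m=O(\varepsilon)$ for the finitely many relevant $m$. The slopes in (11) are at least $1$, so the roots of (3) lie within $O(\gamma)$ of their limits. Finally, $d^{N-1}=O(\varepsilon^N)$ gives $\delta=O(\varepsilon)$ in (4). No rate is given in [1].
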